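\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Exact torsion exponents for Postnikov sections of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathew determined the $p$-exponent of $\tau_{[1,n]}S^0$ up to a bounded error.
We give its exact value and extend the theorem to the sections
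$\tau_{[m,n]}S^0$. Their $p$-exponent is $(n-m)/(2p-2)+o(n)$, uniformly in $m$.
For $C\log n\le m\le n/C$ it is exactly that of the same section of the
$K(1)$-local sphere. The latter is $(n-m)/(2p-2)+\log_pn+O(1)$, and at odd primes
we give a formula for it. We also prove that a spectrum whose homotopy groups are
killed by $p^k$ and lie in an interval of length $\ell$ has $p$-exponent at most
$k+\ell/(2p-2)+6$, where the coefficient of $\ell$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connective spectrum. In each degree, the kernel and cokernel of the
Hurewicz map
\[ \pi_n(X)\to H_n(X;\Z) \]
are killed by an integer that does not depend on $X$. Arlettaz \cite{Ar} gave
such an integer in terms of the stable stems. Mathew obtained much smaller ones
by studying the order of the identity map of $\tau_{[1,n]}S^0$. Write $\exp_p(Y)$
for the $p$-adic valuation of the order of the identity of $Y$.

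\begin{theorem}[{Mathew \cite[Thm.~2.8]{Mat}}]\label{mathew}
One has $\floor{\frac{n-1}{2}}\le\exp_2(\tau_{[1,n]}S^0)\le\lceil\frac n2\rceil+3$,
and for odd $p$,
\[ \floor{\frac{n-1}{2p-2}}\le\exp_p(\tau_{[1,n]}S^0)\le
\left\lceil\frac{n+3}{2p-2}\right\rceil+1. \]
\end{theorem}

Later work has dealt with the individual groups. The bounds on $\exp_p(\pi_nS^0)$
were improved in \cite{BHS}, and Burklund \cite{Bu} proved that
$\exp_p(\pi_nS^0)=o(n)$. His theorem and Theorem~\ref{mathew} concern the two
ends, $m=n$ and $m=1$, of the family $\tau_{[m,n]}S^0$. This paper treats the
whole family. Concretely, the exponent of $\tau_{[m,n]}S^0$ is the largest order
of a stable map $F\to S^0$, where $F$ has cells in dimensions $m$ through $n$.

For $m=1$ the answer is the function
\[
e_p(n)=\floor{\frac{n+1}{2p-2}}+
\begin{cases}1& p=2\text{ and }n\equiv2,3,4\pmod 8,\\ 0&\text{otherwise.}\end{cases}
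\]

\begin{theorem}\label{hur}
For $n\ge1$, the identity of $\tau_{[1,n]}S^0$ has order
$M(n)=\prod_pp^{e_p(n)}$. The least positive integers that kill the kernel and
the cokernel of $\pi_n(X)\to H_n(X;\Z)$ for all connective $X$ are $M(n)$ and
$M(n-1)$, respectively.
\end{theorem}

The function $e_p$ is not new. Crabb and Knapp \cite{CK} found it as the largest
$p$-exponent of the codegree of a vector bundle over an $(n+1)$-dimensional
complex, and Theorem~\ref{hur} should be regarded as the form of their result for
arbitrary spectra. Our main contribution concerns $m>1$, where a logarithmic term
appears.

\begin{theorem}\label{intro}
Uniformly for $1\le m\le n$, one has
$\exp_p(\tau_{[m,n]}S^0)=\frac{n-m}{2p-2}+o(n)$. There is a constant $C=C(p)$
such that, whenever $C\log n\le m\le n/C$,
\[ \exp_p(\tau_{[m,n]}S^0)=\exp_p(\tau_{[m,n]}L_{K(1)}S^0)
=\frac{n-m}{2p-2}+\log_pn+O(1). \]
\end{theorem}

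The full statement is Theorem~\ref{main}. At odd primes it includes an exact
formula in this range, and another for $m$ below a small multiple of $\log n$.

The uniform estimate comes from Burklund's theorem and the following general
bound. Mathew proved it with $\ell/(p-1)+8$ in place of $\ell/(2p-2)+6$, and
suspected that his method was not sharp \cite[Thm.~1.5]{Mat}.

\begin{theorem}\label{general}
Let $X$ be a spectrum whose homotopy groups are killed by $p^k$ and vanish
outside an interval $[t,t+\ell]$. Then
\[ \exp_p(X)\le k+\frac{\ell}{2p-2}+6. \]
For every $\ell$ there are $k$ and $X$ for which this is an equality up to $O(1)$.
\end{theorem}

As in \cite{Mat}, upper bounds come from Adams resolutions and lower bounds from
$K$-theory. For Theorem~\ref{general} we use products in the Adams resolution to
factor a power of $p$ through Moore spectra. For Theorem~\ref{intro} we compare
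the Adams resolution of the sphere with the Whitehead tower of the $K(1)$-local
sphere. The inputs are the $v_1$-banded vanishing line for the Moore spectrum
\cite{Mi,BHS,Ch} and Adams's computation of $ku_*ku$. The device of expressing
vanishing lines through the transition maps of a tower is taken from \cite{HPS}.
At the end we apply the results to $k$-invariants and to a question in
\cite{Mat} about classifying spaces.

\subsection*{Notation}
We fix a prime $p$, put $q=2p-2$, and localize all spectra at $p$. Constants
depend only on $p$ unless we say otherwise, and $\nu$ is the $p$-adic valuation.
We write $S$ for the sphere, $H=H\Z_{(p)}$, $K$ for periodic complex $K$-theory,
$ku$ for its connective cover, and $u$ for the Bott class. Spanier--Whitehead
duality is denoted by $\D$, and $X/p^k=X\wedge S/p^k$.

Let $\rho=3$ if $p=2$, and let $\rho$ be a primitive root modulo $p^2$ otherwise.
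Put $\theta=\psi^\rho-1$, and let $J$ be the fiber of $\theta\colon KO\to KO$. The
$p$-completion of $J$ is $L_{K(1)}S$ \cite{Bou}. In particular
$\tau_{\ge1}J=\tau_{\ge1}L_{K(1)}S$ and $J/p=L_{K(1)}(S/p)$. For $i\ge1$ the group
$\pi_iJ$ is finite, with $\exp_p(\pi_iJ)\le\log_pi+O(1)$.

\section{Definitions}

\begin{definition}
For a spectrum or abelian group $X$, let $\exp_p(X)$ be the least $N\ge0$ such
that $p^N\mathrm{id}_X=0$. For $1\le m\le n$ put
\[ N(m,n)=\exp_p(\tau_{[m,n]}S),\qquad N_J(m,n)=\exp_p(\tau_{[m,n]}J). \]
\end{definition}

Additive functors do not increase $\exp_p$, and $\exp_p$ is subadditive in
cofiber sequences \cite[\S2]{Mat}. Hence, for $m'<m\le n$,
\begin{equation}\label{triangle}
N(m,n)\le N(m',n)\le N(m',m-1)+N(m,n).
\end{equation}

\begin{lemma}\label{formal}
The following are equivalent.
\begin{enumerate}[(i)]
\item $N\ge N(m,n)$.
\item $p^N$ kills the natural map $\tau_{\ge m}S\to\tau_{\le n}S$.
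\item There is a map $\tau_{<m}S\to\tau_{\le n}S$ of degree $p^N$ on $\pi_0$.
\item $p^N$ kills $[F,S]$ for every finite $F$ with cells in dimensions $[m,n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $X$ we have $[\tau_{[m,n]}X,\tau_{[m,n]}X]=[\tau_{\ge m}X,\tau_{\le n}X]$,
so (i) and (ii) are equivalent. The cofiber sequence
$\tau_{\ge m}S\to S\to\tau_{<m}S$ shows that (ii) and (iii) are equivalent. Since
$[F,S]=[F,\tau_{[m,n]}S]$, (i) implies (iv). Finally, a map to an $n$-truncated
spectrum is null if it is null on the $n$-skeleton, so (iv) implies (ii).
\end{proof}

\begin{definition}
A direct or inverse sequence of abelian groups \emph{dies in $t$ steps} if every
composite of $t$ consecutive transition maps is zero.
\end{definition}

If $A_s\to B_s\to C_s$ is exact and the outer sequences die in $t$ and $t'$ steps,
then the middle one dies in $t+t'$ steps. We combine this with the \emph{product
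filtration}: if $X$ and $Y$ have filtrations with $k$ and $l$ layers, then
$X\wedge Y$ has one with $k+l-1$ layers, each a wedge of smash products of a layer
of $X$ with a layer of $Y$.

Throughout the paper we put
\[ a=\floor{\frac mq}+1,\qquad b=\floor{\frac{n+1}q}, \]
so that $qi-1$ lies in $[m,n]$ exactly when $a\le i\le b$.

\begin{theorem}[Main theorem]\label{main}
There is a constant $C$ such that the following hold for all $1\le m\le n$.
\begin{enumerate}[(a)]
\item $N(1,n)=e_p(n)$.
\item One has
\[ \frac{n-m}q-1\le N(m,n)\le\frac{n-m}q+6+\max_{m\le i\le n}\exp_p(\pi_iS). \]
In particular $N(m,n)=(n-m)/q+o(n)$, uniformly in $m$.
\item If $b\ge(a-1)p^a$, then $b\le N(m,n)\le e_p(n)$. For odd $p$ these two
bounds are equal.
\item If $C\log n\le m\le n/C$, then
\[ N(m,n)=N_J(m,n)=\frac{n-m}q+\log_pn+O(1). \]
For odd $p$, the common value is
\begin{equation}\label{formula}
1+\max_{0\le r\le b-a}\left\{\nu\left(a\binom{a+r}{a}\right)
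+\min\bigl(b-a,\ r+\nu(r!)\bigr)\right\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{uniform}
Uniformly for $1\le m\le n/C$,
\[ N(m,n)=\min\left\{\frac nq,\ \frac{n-m}q+\log_pn\right\}+o(\log n). \]
\end{corollary}

Parts (a)--(c) are proved in Sections~\ref{upper} and~\ref{lower}. Part (d) and
the corollary are proved in Sections~\ref{local} and~\ref{compare}.

\begin{remark}
Some lower bound on $m$ is needed in (d), since Proposition~\ref{asymp} shows
that $N_J(1,n)-N(1,n)$ is unbounded. We do not obtain exact values between the
ranges of (c) and (d), where $m$ is comparable to $\log n$. Nor do we obtain them
for $m>n/C$, a range that includes the exponents of the stable stems themselves.
We have not estimated $C$.
\end{remark}

\section{Upper bounds}\label{upper}

Let $\cdots\to S_2\to S_1\to S_0=S$ be a minimal mod $p$ Adams resolution. Put
$I_s=\tau_{\ge1}S_s$ and $I=I_0$. The map $\pi_0S_s\to\pi_0S$ is the inclusion of
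$p^s\Z_{(p)}$. Thus $p^s\colon S\to S$ lifts to $S_s$, and there is a tower of
cofiber sequences
\[ I_s\to S_s\to H \]
in which the transition map on $H$ is $p$. The cofibers of $S_{s+1}\to S_s$ and of
$I_{s+1}\to I_s$ are wedges of suspensions of $H\F_p$, and $I_1=I$.

\begin{proposition}[{Adams, Liulevicius; see \cite[Thm.~3.4.5]{Ra}}]\label{vanish}
The Adams $E_2$-term of $S$ vanishes in filtration $s$ and stem $i$ for
$0<i<qs-\epsilon$. Here $\epsilon=2$ if $p$ is odd. If $p=2$, then
$\epsilon=1,1,2,3$ for $s\equiv0,1,2,3\pmod4$, respectively.
\end{proposition}

By convergence of the spectral sequence, $I_s$ is $(qs-\epsilon)$-connective. In
particular it is $(qs-3)$-connective at every prime. The next proof is that of
\cite[Prop.~3.2]{Mat}, with attention to the edge of the vanishing region.

\begin{proposition}\label{upper1}
$N(1,n)\le e_p(n)$.
\end{proposition}
\begin{proof}
Put $s=e_p(n)+1$. The cofiber of $I_s\to I_1=I$ is killed by $p^{s-1}$, so it is
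enough to show that $I_s\to\tau_{\le n}I$ is null. The definition of $e_p$ gives
$n<qs-\epsilon$, which settles the matter, unless $p$ is odd and $n=qs-2$. In that
case $I_s$ is $n$-connective, and we must show that $\pi_nS_s\to\pi_nS$ is zero.

The group $\pi_nS_s$ is killed by $p$ because $\pi_nS_{s+1}=0$. So any element of
its image is the boundary of a class in $\pi_{qs-1}(S/p)$ of filtration at least
$s$. The May $E_1$-term of $S/p$ is
\[ P(a_i:i\ge1)\otimes E(h_{i,j})\otimes P(b_{i,j}), \]
in the notation of \cite[\S3.2]{Ra}. The generators $a_1$ and $h_{1,0}$ have
filtration $1$ and stems $q$ and $q-1$. Every other generator has stem greater
than $q$ times its filtration. The only monomial in stem $qs-1$ and filtration at
least $s$ is therefore $a_1^{s-1}h_{1,0}$.

Let $v\colon\Sigma^qS/p\to S/p$ be the Adams map, and let $\bar\alpha_1$ be the
reduction of $\alpha_1$. The class $v^{s-1}\bar\alpha_1$ has filtration at least
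$s$ and is nonzero in $J/p$, so it generates the subgroup in question. Its
boundary is zero if $s=1$, and is $\alpha_{s-1}\alpha_1$ otherwise. This product
vanishes, since $\alpha_{s-1}$ lies in the image of the $J$-homomorphism and
$\pi_{qs-2}(SO)_{(p)}=0$.
\end{proof}

We now prove the inequality of Theorem~\ref{general}.

\begin{proposition}\label{moore}
If $\pi_*X$ is killed by $p^k$ and concentrated in degrees $[0,\ell]$, then
$\exp_p(X)\le k+\ell/q+6$.
\end{proposition}
\begin{proof}
For $0\le i\le\ell$ let $W_i$ be a Moore spectrum with homology $H_iX$ in degree
$i$. We first check that $2p^k$ kills $[W_i,X]$. This group equals $[W_i,Z]$, where
$Z=\tau_{[i,i+1]}X$. The $k$-invariant of $Z$ lies in
$\Hom(\pi_iX/2,\pi_{i+1}X)$ and is killed by $2$. Hence $2\,\mathrm{id}_Z$ is the
sum of a map that factors through $\Sigma^{i+1}H\pi_{i+1}X$ and a map that factors
through $\Sigma^iH\pi_iX$. Both are killed by $p^k$.

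Put $\sigma(i)=\floor{(i+3)/q}+1$, so that $I_s$ is $(i+1)$-connective for
$s\ge\sigma(i)$. Put $N=\floor{(\ell+6)/q}+2$, so that
$\sigma(i)+\sigma(\ell-i)\le N$. Choose maps $W_i\to H\wedge X$ inducing the
identity on $\pi_i$. They lift to maps $W_i\to S_{\sigma(i)}\wedge X$, because
$\dim W_i\le i+1$.

The map $S_s\wedge S_t\to S$ has Adams filtration at least $s+t$, so it lifts to
$S_{s+t}$. The lift is an isomorphism on $\pi_0$ and covers the multiplication of
$H$. We obtain a commutative diagram
\[ \xymatrix@C=1.5em{
\bigvee_iS_{N-\sigma(i)}\wedge W_i\ar[r]\ar[d]&
\bigvee_iS_{N-\sigma(i)}\wedge S_{\sigma(i)}\wedge X\ar[r]\ar[d]&S_N\wedge X\ar[d]\\
\bigvee_iH\wedge W_i\ar[r]&\bigvee_iH\wedge H\wedge X\ar[r]&H\wedge X.
} \]
The bottom composite and the two outer vertical maps are isomorphisms on homotopy
in degrees at most $\ell$. So the same holds for the top composite, which
therefore induces an isomorphism on $[-,X]$.

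Under this isomorphism the natural map $S_N\wedge X\to X$ becomes a map that
factors through $\bigvee_iW_i$. It is thus killed by $2p^k$. Since
$p^N\mathrm{id}_X$ factors through it, $\exp_p(X)\le k+N+1\le k+\ell/q+6$.
\end{proof}

In particular, for all $1\le m\le n$,
\begin{equation}\label{Jupper}
N_J(m,n)\le\frac{n-m}q+\log_pn+O(1).
\end{equation}

\section{Lower bounds}\label{lower}

At the prime $2$ we use the Kahn--Priddy map, whose order on skeleta is a
classical subject; see \cite{Mu}.

\begin{proposition}\label{lower2}
If $p=2$, then $N(1,n)\ge e_2(n)$.
\end{proposition}
\begin{proof}
Let $n'=n+1$ if $n\equiv3\pmod4$, and let $n'=n$ otherwise. The unit
$S\to\tau_{\le n'}KO$ factors through $\tau_{\le n}S$, because $\pi_{4j}KO$ is
torsion-free. The reduced transfer $\Sigma^\infty\mathbb{RP}^\infty\to S$ lifts to
$I$. By Lemma~\ref{formal}, $2^{N(1,n)}$ kills its image in
\[ [\Sigma^\infty\mathbb{RP}^{n'},\tau_{\le n'}KO]=\widetilde{KO}{}^0(\mathbb{RP}^{n'}). \]
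This image is the reduced class of the regular representation of $\Z/2$, hence of
the Hopf line bundle. By \cite[Thm.~7.4]{Ad62} its order is $2^\varphi$, where
$\varphi$ counts the integers in $[1,n']$ congruent to $0,1,2,4$ modulo $8$. One
checks that $\varphi=e_2(n)$.
\end{proof}

For general $m$ we use Thom spectra. When $p=2$, read $Sq^{2j}$ for $P^j$.

\begin{lemma}\label{thom}
Let $a\ge1$ and $b\ge(a-1)p^a$. There is a finite spectrum $B$ with one $0$-cell
and all other cells in even dimensions in $[qa,qb]$, such that $P^b$ is nonzero on
$H^0(B;\F_p)$.
\end{lemma}
\begin{proof}
Fix $a$, and let $\mathcal B$ be the set of $b\ge0$ for which such a spectrum
exists. It contains $0$. Smash products and the Cartan formula show that it is
closed under addition.

For a virtual complex bundle $\xi$ with Thom class $U$, define $w_j(\xi)$ by
$P^jU=w_j(\xi)U$. The total class $w(\xi)$ is exponential, and for a line bundle it
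is $1+c_1^{p-1}$. Let $1\le h\le a$ and $t=(p-1)h$. On $Y=(\mathbb{CP}^\infty)^t$
consider $\xi=\prod_i(y_i-1)$, where $y_i$ is the $i$th tautological line bundle,
with Chern class $x_i$.

The $j$th power sum of the Chern roots of $\xi$ consists of the terms of
$(x_1+\dots+x_t)^j$ that involve every variable. For $j=p^h-1$ it is nonzero modulo
$p$: take a monomial in which each of $1,p,\dots,p^{h-1}$ occurs $p-1$ times as an
exponent. The logarithmic derivative $(\sum_jjw_j(\xi))/w(\xi)$ is the alternating
sum of the power sums in degrees divisible by $p-1$. Hence $w_{j_h}(\xi)\ne0$ for
some $j_h\le(p^h-1)/(p-1)$ prime to $p$.

In $\Z[y]/(y^p-1)$ the element $p(y-1)$ is a multiple of $(y-1)^p$. So
$p^{a-h}\xi$ is congruent, modulo $y_1^p-1$, to a bundle $\xi'$ in the $(p-1)a$th
power of the augmentation ideal. Then $w(\xi')=w(\xi)^{p^{a-h}}$, so
$w_{b_h}(\xi')\ne0$ for $b_h=p^{a-h}j_h$. Also $\xi'$ is stably trivial on the
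skeleton $Y^{(qa-1)}$, so it descends to $Y^{(qb_h)}/Y^{(qa-1)}$. Its Thom spectrum
there shows that $b_h\in\mathcal B$.

We have $b_1=p^{a-1}$, $\nu(b_h)=a-h$ and $(p-1)b_h<p^a$. Every residue modulo
$b_1$ is therefore represented by a sum $\sum_{h=2}^ad_hb_h$ with $0\le d_h<p$, and
such a sum is at most $(a-1)p^a$. The lemma follows.
\end{proof}

\begin{proposition}\label{lowerm}
If $b\ge(a-1)p^a$, then $N(m,n)\ge b$.
\end{proposition}
\begin{proof}
Take $B$ as in Lemma~\ref{thom} and put $N=N(m,n)$. Since $m<qa$, we have
$\tau_{<m}B=\tau_{<m}S$. The unit $S\to\tau_{\le qb}K$ factors through
$\tau_{\le qb-1}S$, and $qb-1\le n$. Lemma~\ref{formal}(iii) gives a composite
\[ B\to\tau_{<m}S\to\tau_{\le n}S\to\tau_{\le qb}K, \]
which defines a class $z\in K^0(B)$. As $\tau_{<m}S$ is rationally a sphere,
$\mathrm{ch}(z)$ is $p^N$ times a generator of $H^0(B)$.

The operation $\chi(P^b)\colon H^{-qb}(\D B;\F_p)\to H^0(\D B;\F_p)$ is dual to
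$P^b$, so it is nonzero on some class $y_0$. As $\D B$ has even cells, $y_0$ is the
reduction of the leading term of $\mathrm{ch}(y)$ for some $y\in K^0(\D B)$. By
Adams's integrality theorem \cite{Ad61}, $p^b$ times the degree zero component of
$\mathrm{ch}(y)$ is integral and reduces to a unit multiple of $\chi(P^b)y_0$. So
the pairing $\langle z,y\rangle\in\Z_{(p)}$ has valuation $N-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)--(c)]
Part (a) follows from Propositions~\ref{upper1} and~\ref{lower2} and the case
$m=1$ of Proposition~\ref{lowerm}. Part (c) follows from
Proposition~\ref{lowerm} and \eqref{triangle}. Again by \eqref{triangle},
$N(m,n)\ge e_p(n)-e_p(m-1)\ge(n-m)/q-1$. The upper bound in (b) is
Proposition~\ref{moore}, and the maximum appearing there is $o(n)$ by \cite{Bu}.
\end{proof}

\section{The $K(1)$-local sphere}\label{local}

In this section we compute $N_J(m,n)$. Write elements of
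$ku_{2j}(\tau_{\ge2t}K)\otimes\Q$ as polynomials $f=\sum_{i=t}^jf_ix^i$, where $x^i$
stands for $u^{j-i}\otimes u^i$. An operation on the second factor multiplies $x^i$
by its eigenvalue on $\pi_{2i}K$. Call a polynomial \emph{numerical} if it maps
$\Z_{(p)}^\times$ into $\Z_{(p)}$. We use the following classical facts.

\begin{enumerate}
\item[(K1)] The group $ku_{2j}(\tau_{\ge2t}K)$ modulo torsion consists of the
numerical polynomials $\sum_{i=t}^jf_ix^i$ with
$\nu(f_i)\ge-\floor{\frac{i-t}{p-1}}-\floor{\frac{j-i}{p-1}}$. The group
$K_{2j}(\tau_{\ge2t}K)$ consists of all numerical polynomials divisible by $x^t$
\cite[III.17]{Ad74}.
\item[(K2)] The spectrum $ku\wedge ku$ is a wedge of suspensions of $H\F_p$ and a
spectrum with torsion-free homotopy in even degrees \cite{Ad74,Ka,Le}.
\item[(K3)] The torsion of $ku_*(H)$ is killed by $p$. For $j\ge0$, the image of
$ku_{2j}(H)$ in $\Q u^j$ is generated by $p^{-\floor{j/(p-1)}}u^j$
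\cite[III.16]{Ad74}.
\item[(K4)] A map from $\Sigma^iH\F_p$ to a bounded below spectrum of finite type is
null if it is zero in mod $p$ cohomology \cite{Mar}.
\item[(K5)] The spectrum $K$ is Anderson self-dual \cite{Yo}. So there are natural
exact sequences
\[ 0\to\Ext(ku_{2j-1}X,\Z_{(p)})\to[X,\tau_{\le2j}K]\to\Hom(ku_{2j}X,\Z_{(p)})\to0. \]
\end{enumerate}

We also need an identity. Let $g>1$, let $\theta$ act on polynomials by
$(\theta f)(w)=f(gw)-f(w)$, and put $[r]!=\prod_{j=1}^r(g^j-1)$. For $a\ge1$ let
\[ F_{a,r}(w)=w^a\prod_{j=1}^r(1-g^jw). \]
The Gaussian binomial theorem and partial fractions in the variable $g^a$ give
\begin{equation}\label{beta}
(\theta^{-1}F_{a,r})(1)=\sum_{k=0}^r\frac{[r]!}{[k]!\,[r-k]!}\,
\frac{(-1)^kg^{k(k+1)/2}}{g^{a+k}-1}=\frac{[r]!}{\prod_{k=0}^r(g^{a+k}-1)}.
\end{equation}

\begin{proposition}\label{Jexact}
If $p$ is odd and $a\le b$, then $N_J(m,n)$ is given by \eqref{formula}.
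\end{proposition}
\begin{proof}
Let $L$ be the Adams summand of $K$, and write $(-)^\vee$ for Anderson duality over
$\Z_{(p)}$. Then $X=\tau_{\ge m}J$ is the fiber of $\theta$ on $\tau_{\ge qa}L$, and
$\tau_{\le n}J$ is the fiber of $\theta$ on $\tau_{\le qb}L$. Put
\[ E=(\tau_{\le qb}L)^\vee\simeq\tau_{\ge-qb}L,\qquad
U=(\tau_{\le n}J)^\vee=\mathrm{cofib}(\theta^\vee\colon E\to E). \]
Let $w=x^{p-1}$ and $g=\rho^{p-1}$. By (K1), $E_0(\tau_{\ge qa}L)$ modulo torsion is
the lattice $A$ of numerical polynomials $\sum_{i=a}^bf_iw^i$ with
$\nu(f_i)\ge a-b$. Let $N\ge0$ be least such that $p^N\theta^{-1}A$ consists of
numerical polynomials. By (K1), the image of
\[ E_0(\tau_{\ge qa}L)\xrightarrow{\ \partial\ }E_{-1}(X)\to L_{-1}(X) \]
has exponent exactly $p^N$. Since $E_{-1}(X)=E_{-1}(\tau_{[m,n]}J)$, we get
$N_J(m,n)\ge N$.

We prove the reverse inequality. As $X$ is rationally trivial,
\[ [X,\tau_{\le n}J]=\Hom(U_{-1}(X),\Q/\Z_{(p)}). \]
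The natural map corresponds to a homomorphism that factors through
$(J^\vee)_{-1}(X)$. So it is enough to show that $p^N$ kills the image of
$U_{-1}(X)\to(J^\vee)_{-1}(X)$.

Call a homotopy class \emph{negligible} if it extends over a suspension of $H\F_p$.
Such classes form a subgroup. They vanish in $J^\vee\wedge X$, which is built from
two $L$-modules. The maps $\theta$ on $\tau_{\ge qa}L$ and $\theta^\vee$ on $E$ are
zero in mod $p$ cohomology: the cohomology is generated by the bottom class, where
the degree is divisible by $p$. By (K4), negligible classes therefore lift to
negligible classes along both
\[ E_i(X)\to E_i(\tau_{\ge qa}L)\qquad\text{and}\qquad U_i(X)\to E_{i-1}(X). \]
By (K2), all of $E_i(\tau_{\ge qa}L)$ is negligible for $i=-1,-2$, since these
groups are torsion. The long exact sequences now show that all of $E_{-2}(X)$ is
negligible. They then show that $E_{-1}(X)$, and hence $U_{-1}(X)$, is generated by
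negligible classes and the image of $\partial$. The map
$E_{-1}(X)\to(J^\vee)_{-1}(X)$ factors through $L_{-1}(X)$. Thus $N_J(m,n)=N$.

It remains to compute $N$. The $F_{a,r}$ with $0\le r\le b-a$ form a basis of the
$\Z_{(p)}$-span of $w^a,\dots,w^b$. At $w=g^{-k-1}$, $k\ge0$, the value of
$F_{a,r}/[r]!$ is a unit times the Gaussian binomial coefficient $\binom kr_g$.
These points are dense in $1+p\Z_p$, so the $F_{a,r}/[r]!$ form a basis of the
numerical polynomials in the rational span. Since $\nu([r]!)=r+\nu(r!)$, the lattice
$A$ has basis
\[ p^{-\min(b-a,\,r+\nu(r!))}F_{a,r},\qquad0\le r\le b-a. \]
For numerical $f$, density also shows that $\theta^{-1}f$ is numerical if and only
if its value at $1$ is integral. Finally, \eqref{beta} has valuation
$-1-\nu\bigl(a\binom{a+r}a\bigr)$.
\end{proof}

\begin{proposition}\label{asymp}
At every prime, $N_J(m,n)=(n-m)/q+\log_pn+O(1)$ for $1\le m\le n/2$.
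\end{proposition}
\begin{proof}
By \eqref{Jupper} only the lower bound is needed, and we may take $n$ large. Then
$b-a\ge b/3$. Note that $a+r$ divides $a\binom{a+r}a$.

For odd $p$, choose $r$ between $(1-\frac1{2p})(b-a)$ and $b-a$ with
$\nu(a+r)\ge\log_pn-O(1)$. Then $r+\nu(r!)\ge r+\floor{r/p}\ge b-a$, and
\eqref{formula} gives the claim.

For $p=2$, put $w=x^2$, $g=9$ and $a'=\lceil a/2\rceil$. Choose $r$ between
$(b-a)/3$ and $(b-a-1)/2$ with $\nu(a'+r)\ge\log_2n-O(1)$. Each factor $1-9^jw$ is
divisible by $8$ when $x$ is odd. By (K1), $f=2^{a-b}F_{a',r}$ comes from
$ku_{2b}(\tau_{\ge2a}K)$. Let $f_{\mathbb R}\in ku_{2b}(\tau_{\ge2a}KO)$ be the
realification of such a class.

The fiber of $\theta$ on $\tau_{\ge2a}KO$ maps to $\tau_{\ge m}J$ by a
$K$-equivalence. The boundary of $f_{\mathbb R}$ in $ku_{2b-1}(\tau_{\ge m}J)$ is
killed by $2^N$, where $N=N_J(m,n)$. Hence
$2^Nf_{\mathbb R}\in\theta K_{2b}(\tau_{\ge2a}KO)$. The complexification of
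$f_{\mathbb R}$ is $f(x)+f(-x)=2f$, so $2^{N+1}\theta^{-1}f$ is numerical. By
\eqref{beta}, $N+1\ge b-a+3+\nu(a'+r)$.
\end{proof}

Taking $X=\tau_{[1,\ell+1]}J$, for which $k=\log_p(\ell+1)+O(1)$, completes the proof
of Theorem~\ref{general}.

\section{Comparison with the sphere}\label{compare}

We first recall how differentials control an Adams resolution $(X_s)$ of a bounded
below spectrum $X$ of finite type.

\begin{lemma}\label{diff}
Suppose that no differential of length greater than $R$ has nonzero target in stem
$i$ and filtration at least $s$, where $s\ge R$. Then the kernel of
$\pi_iX_s\to\pi_iX$ maps to zero in $\pi_iX_{s-R}$.
\end{lemma}
\begin{proof}
Otherwise some element of the kernel has its last nonzero image in $\pi_iX_{t+1}$,
with $t<s-R$. This image is the boundary of a class in filtration $t$ of the
$E_1$-term. By convergence there is a largest $s'\ge s$ such that it lifts to
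$X_{s'}$. This gives a nonzero differential of length $s'-t>R$.
\end{proof}

The next result is part of the statement that $S/p$ has a $v_1$-banded vanishing
line. At odd primes it follows from Miller's work \cite{Mi}; see
\cite[\S14]{BHS}. For $p=2$ it is \cite[Prop.~15.8]{BHS}, sharpened in \cite{Ch}.

\begin{theorem}[Miller; Burklund--Hahn--Senger]\label{band}
There are constants $0<\gamma<1/q$, $\beta$ and $R$ such that the following hold in
the Adams spectral sequence of $S/p$, for large $i$ and
$\gamma i\le s\le i/q-\beta$.
\begin{enumerate}[(i)]
\item No differential of length greater than $R$ has nonzero target in stem $i$ and
filtration at least $s$.
\item The subgroup of $\pi_i(S/p)$ of filtration at least $s$ maps isomorphically to
$\pi_i(J/p)$.
\end{enumerate}
\end{theorem}

We turn this statement about homotopy groups into one about maps of spectra.

\begin{proposition}\label{key}
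There is $0<c<1/2$ with the following property. If $n$ is large and
$(1-c)n\le d\le\min(n,qs-3)$, then $I_s\to\tau_{\le n}S$ factors through the natural
map $I_s\to\tau_{[d,n]}J$.
\end{proposition}
\begin{proof}
Choose $c>0$ with $(1-2c)/q-4Rc>\gamma$. Let $G_t$ be the fiber of $S_t\to J$. The
tower $(S_t/p)$ is an Adams resolution of $S/p$. Suppose that
\[ d\le i\le n+1,\qquad\gamma(n+2)\le t\le d/q-\beta. \]
Theorem~\ref{band}(ii), in stems $i$ and $i+1$, identifies $\pi_i(G_t/p)$ with the
kernel of $\pi_i(S_t/p)\to\pi_i(S/p)$. By Lemma~\ref{diff},
\begin{equation}\label{Gdies}
\pi_i(G_t/p)\to\pi_i(G_{t-R}/p)\quad\text{is zero.}
\end{equation}

Let $F$ be an $n$-skeleton of the fiber of $I_s\to\tau_{[d,n]}J$. We may take it
finite, with cells in dimensions $[d-1,n]$. It suffices to show that $F\to S$ is
null. The composite $F\to J$ is null because $\dim F\le n$. So $F\to S$ lifts to a
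map $f\colon F\to G_t$, where $t=\floor{(1-2c)n/q}\le s$.

By \eqref{Jupper}, the $p$-exponent of $[\Sigma F,J]$ is at most $cn/q+O(\log n)$.
Since $[F,S_{t'}]=0$ when $qt'-3>n$, that of $[F,S_t]$ is at most $2cn/q+O(1)$. Hence
$p^kf=0$ for some $1\le k\le2cn$, and $f$ is the boundary of a class in
\[ \pi_1(G_t\wedge S/p^k\wedge\D F). \]
The product filtration on $S/p^k\wedge\D F$ has at most $4cn$ layers. Each is a wedge
of spectra $\Sigma^{-j}S/p$ with $d-1\le j\le n$. By \eqref{Gdies} our class becomes
zero after at most $4Rcn$ steps down the tower. The choice of $c$ keeps all these
steps in the range where \eqref{Gdies} holds. Thus $f$ is null in $G_0$, and
$F\to S$ is null.
\end{proof}

To prove $N\le N_J$ we need to know that maps $\tau_{<m}S\to\tau_{\le d}J$ are
nearly determined by their effect on $\pi_0$.

\begin{lemma}\label{rigid}
There is an integer $C_1$ such that, for $m,d\ge1$, every map
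$z\colon\tau_{<m}S\to\tau_{\le d}J$ that is zero on $\pi_0$ becomes null in
$\tau_{\le d-C_1m}J$.
\end{lemma}
\begin{proof}
We first bound the order of $z$. By Proposition~\ref{upper1}, $p^{e_p(m-1)}z$ extends
to a map from $H$, again zero on $\pi_0$. By (K3) and (K5), $p$ kills
$[\Sigma H,\tau_{\le d}K]$, and it kills every element of $[H,\tau_{\le d}K]$ that is
zero on $\pi_0$. Multiplication by $2$ on $KO$ factors through $K$, so the same holds
for $KO$ with $2p$ in place of $p$. The projection
$\tau_{\le d}J\to\tau_{\le d-1}J$ factors through the fiber of $\theta$ on
$\tau_{\le d}KO$. Therefore the image of $z$ in $[\tau_{<m}S,\tau_{\le d-1}J]$ is
killed by $p^k$, where $k=e_p(m-1)+4$.

This image extends over $\tau_{<m}S\wedge S/p^k$. The product of the Postnikov
filtration with the filtration of $S/p^k$ by copies of $S/p$ has $O(m)$ layers. Each
is a wedge of suspensions of $H\F_p$. So it suffices to show that the groups
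\[ [\Sigma^iH\F_p,\tau_{\le j}J]\cong[\Sigma^{i+1}H,(\tau_{\le j}J)/p] \]
die in a bounded number of steps as $j$ decreases, uniformly in $i$.

Let $v\colon\Sigma^hS/p\to S/p$, $h>0$, be an Adams map, so that $J\wedge v$ is an
equivalence. Then
\[ 1\wedge v\colon\Sigma^h(\tau_{\le j}J)/p\to(\tau_{\le j}J)/p \]
is an isomorphism on homotopy in degrees at most $j$. The projection from its source
to the $j$-truncated spectrum $\Sigma^h(\tau_{\le j-h-1}J)/p$ therefore factors
through it. But $1\wedge v$ induces zero on maps out of suspensions of $H$, because
$H\wedge\D v$ is null. So $h+1$ steps suffice.
\end{proof}

\begin{proposition}\label{compupper}
If $C$ is large and $1\le m\le n/C$, then $N(m,n)\le N_J(m,n)$.
\end{proposition}
\begin{proof}
Put $N=N_J(m,n)$. Then $p^N$ kills $\tau_{\ge m}S\to\tau_{\le n}J$, so $p^N$ times the
unit extends to a map $\phi\colon\tau_{<m}S\to\tau_{\le n}J$.

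By Proposition~\ref{asymp} we have $qN\ge n-m$. Thus $\tau_{\le d_0}S_N=H$ for
$d_0=n-m-4$. The resulting composite $\tau_{<m}S\to H\to\tau_{\le d_0}J$ agrees with
$\phi$ on $\pi_0$. By Lemma~\ref{rigid} the two maps agree in $\tau_{<d}J$, where
$d=d_0-C_1m$. For large $C$ we have $d\ge(1-c)n$.

The lift $S\to S_N$ of $p^N$ and Postnikov truncation give maps of cofiber sequences
\[ \xymatrix@R=1.4em{
\tau_{\ge m}S\ar[r]\ar[d]&S\ar[r]\ar[d]&\tau_{<m}S\ar[d]\\
I_N\ar[r]\ar[d]&S_N\ar[r]\ar[d]&H\ar[d]\\
\tau_{[d,n]}J\ar[r]&\tau_{\le n}J\ar[r]&\tau_{<d}J.
} \]
The right vertical composite lifts to $\tau_{\le n}J$, by means of $\phi$. So the left
vertical composite vanishes on $\Sigma^{-1}\tau_{<m}S$ and extends over $S$. It is
then null, because $\pi_0\tau_{[d,n]}J=0$. By Proposition~\ref{key}, the composite
$\tau_{\ge m}S\to I_N\to\tau_{\le n}S$ is null as well. This is $p^N$ times the
natural map, and Lemma~\ref{formal} applies.
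\end{proof}

For the opposite inequality, put $J_s=\tau_{\ge qs-3}J$ for $s\ge2$, and let $Q_s$ be
the cofiber of $I_s\to J_s$. These spectra form towers.

\begin{lemma}\label{kuQ}
For $i\ge2$, the tower $ku_i(Q_s)$ dies in $O(\log i)$ steps.
\end{lemma}
\begin{proof}
We may discard boundedly many initial terms of the towers. The spectra $I_s$ and
$J_s$ are rationally trivial, and the maps between them are $K/p$-equivalences. So
they all have the $K$-homology of $I$, which is $\Z/p^\infty$ in odd degrees and zero
in even degrees. The following three statements show that the kernel and cokernel of
$ku_i(I_s)\to ku_i(J_s)$ die in $O(\log i)$ steps, which proves the lemma.

\emph{(1) For some $t=O(\log i)$, the image of $ku_i(J_{s+t})$ in $K_i(I)$ lies in
that of $ku_i(I_s)$.} We may assume $i=2j-1$. By (K3), the image of $ku_i(I)$ has
order at least $p^{\floor{j/(p-1)}}$. As $p^s\colon I\to I$ factors through $I_s$, the
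image of $ku_i(I_s)$ has order at least $p^{i/q-s-1}$. By \eqref{Jupper}, the group
$ku_i(J_s)=ku_i(\tau_{\le i}J_s)$ is zero or has $p$-exponent at most
$i/q-s+O(\log i)$. The claim follows, since the subgroups of $\Z/p^\infty$ are totally
ordered.

\emph{(2) The kernel of $ku_i(I_s)\to K_i(I)$ dies in two steps.} The tower
$ku\wedge S_s$ is an Adams resolution of $ku$, whose spectral sequence collapses at
$E_2$. The image of $ku_*(S_s)$ in $ku_*$ is the ideal $(p,u^{p-1})^s$, and by
Lemma~\ref{diff} the torsion of $ku_*(S_s)$ dies in one step. So after one step an
element of the kernel is the boundary of a class $y\in ku_{i+1}(\tau_{\le0}S_s)$, where
$s$ now denotes the new index.

Suppose $i+1=2j$. The image of $y$ in $ku_{2j}(S)\otimes\Q$ lies in $\Z_{(p)}u^j$,
because its boundary vanishes in $K$-homology. By (K3) it also lies in
$p^{s-\floor{j/(p-1)}}\Z_{(p)}u^j$. It therefore lies in $(p,u^{p-1})^s$. After
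subtracting a class from $ku_{2j}(S_s)$ we may assume that $y$ is torsion, which is
automatic if $i+1$ is odd. By (K3), $y$ dies in the next step.

\emph{(3) The kernel of $ku_i(J_s)\to K_i(I)$ dies in $O(\log i)$ steps.} Since
$ku\wedge C\eta\simeq ku\vee\Sigma^2ku$, we may smash the tower with $C\eta$. Let
$\theta'$ be the self-map $\theta\wedge1$ of $KO\wedge C\eta\simeq K$, and let $X_t$ be
the fiber of $\theta'$ on $\tau_{\ge2t}K$. Both $(J_s\wedge C\eta)$ and
$(X_{(p-1)s})$ are interleaved, with bounded shifts, with the tower
$\tau_{\ge qs}(J\wedge C\eta)$. It suffices to treat the kernel of
$ku_i(X_t)\to K_i(X_t)$ for $t\ge2$.

The map $\tau_{\ge2t}K\to\tau_{\ge2t-q}K$ is zero in mod $p$ cohomology. By (K2) and
(K4), the torsion of $ku_*(\tau_{\ge2t}K)$ dies in $p-1$ steps. So after $p-1$ steps an
element of the kernel is the boundary of a class $f\in ku_{i+1}(\tau_{\ge2t}K)$. If
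$i+1$ is odd, then $f$ is torsion and we are done. If $i+1=2j$, the polynomial of $f$
is $\theta'h$ for a numerical polynomial $h$ divisible by $x^t$.

The eigenvalue of $\theta'$ on $x^l$ is $\rho^{2\floor{l/2}}-1$. For $l\ge2$ it is
nonzero, of valuation $O(\log l)$. Hence $h$ involves only $x^t,\dots,x^j$, and its
denominators exceed those of $f$ by a factor at most $p^{O(\log i)}$. By (K1), $h$
comes from $ku_{2j}(\tau_{\ge2t'}K)$ with $t-t'=O(\log i)$. In that group
$f-\theta'h$ is torsion, so it dies in $p-1$ further steps. Its boundary is that
of $f$.
\end{proof}

\begin{lemma}\label{JQ}
For $n\ge2$, the direct sequence $[Q_s,\tau_{\le n}J]$ dies in $O(\log n)$ steps.
\end{lemma}
\begin{proof}
Call a spectrum $X$ with finitely generated homotopy groups \emph{good} if, for each
$j\in\Z$, the sequence $[Q_s,\tau_{\le n}\Sigma^jX]$ dies in $O(\log n)$ steps. The
constant may depend on $X$ and $j$. By (K5) and Lemma~\ref{kuQ}, $K$ is good. It
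follows that $[Q_s,\Sigma^nH]$ dies in $O(\log n)$ steps. So does $[Q_s,\Sigma^nHA]$,
uniformly in the finitely generated $\Z_{(p)}$-module $A$.

For a cofiber sequence $X'\to X\to X''$, the map from $\tau_{\le n}X'$ to the fiber of
$\tau_{\le n}X\to\tau_{\le n}X''$ has fiber of the form $\Sigma^nHA$. Hence the good
spectra form a thick subcategory. It contains $KO$, because $KO\wedge C\eta\simeq K$
and $\eta$ is nilpotent. So it contains $J$.
\end{proof}

\begin{proposition}\label{complower}
If $C$ is large, $n\ge2$ and $C\log n\le m\le n$, then $N(m,n)\ge N_J(m,n)$.
\end{proposition}
\begin{proof}
Put $N=N(m,n)$. Choose $s$ so that $d=qs-3$ lies between $(1-c)m$ and $(1-c/2)m$.
Consider the natural maps
\[ \lambda\colon I_s\to J_s,\qquad\pi\colon J_s\to\tau_{[d,m-1]}J,\qquad
\iota\colon J_s\to\tau_{\le n}J. \]
By Proposition~\ref{key}, the map $I_s\to\tau_{<m}S$ factors through $\pi\lambda$. So
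the map from the fiber of $\pi\lambda$ to $S$ lifts to $\tau_{\ge m}S$, and
$p^N\iota\lambda$ vanishes on this fiber. Thus $p^N\iota\lambda=h\pi\lambda$ for some
$h\colon\tau_{[d,m-1]}J\to\tau_{\le n}J$.

The map $p^N\iota-h\pi$ now extends over $Q_s$. By Lemma~\ref{JQ} it vanishes on
$J_{s+t}$ for some $t=O(\log n)$. For large $C$ we have $d+qt\le m$, so it vanishes on
$\tau_{\ge m}J$. The map $\pi$ also vanishes there. Hence $p^N$ kills
$\tau_{\ge m}J\to\tau_{\le n}J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d) and Corollary~\ref{uniform}]
Part (d) combines Propositions~\ref{Jexact}, \ref{asymp}, \ref{compupper}
and~\ref{complower}. The upper bound in the corollary follows from part (a),
\eqref{triangle}, Proposition~\ref{compupper} and \eqref{Jupper}.

For the lower bound, let $m_0$ be the largest $m$ satisfying the hypothesis of (c).
Then $m_0=q\log_pn-O(\log\log n)$. Parts (c) and (d) cover $m\le m_0$ and
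$m\ge C\log n$. In between, \eqref{triangle} and parts (b) and (c) give
\[ N(m,n)\ge N(m_0,n)-N(m_0,m-1)\ge\frac nq-\frac{m-m_0}q-o(\log n).\qedhere \]
\end{proof}

\section{The Hurewicz map}

The numbers $N(m,n)$ are the optimal universal exponents for the Hurewicz map of
$\tau_{<m}S$-homology. The upper bound below is the argument of
\cite[Prop.~5.1]{Mat}.

\begin{proposition}\label{hurm}
Let $1\le m\le n$, and consider $\pi_*(X)\to\pi_*(\tau_{<m}S\wedge X)$ for connective
$X$. The largest possible $p$-exponent of the kernel in degree $n$ is $N(m,n)$. The
same holds for the cokernel in degree $n+1$.
\end{proposition}
\begin{proof}
Both groups are subquotients of
$\pi_n(\tau_{\ge m}S\wedge X)=\pi_n(\tau_{[m,n]}S\wedge X)$, which is killed by
$p^{N(m,n)}$.

If $F$ is finite with cells in dimensions $[m,n]$, then $X=\Sigma^n\D F$ is connective
and the kernel in degree $n$ is all of $[F,S]$. Lemma~\ref{formal}(iv) shows that the
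bound for the kernel is attained.

For the cokernel, let $B$ be a finite $(n+1)$-skeleton of $\tau_{<m}S$, and put
$X=\Sigma^{n+1}\D B$. The map in degree $n+1$ is $[B,S]\to[B,\tau_{<m}S]$. If $p^N$
kills its cokernel, there is a map $B\to S$ of degree $p^N$ on $\pi_0$. Its composite
to $\tau_{\le n}S$ extends over $\tau_{<m}S$, so $N\ge N(m,n)$ by
Lemma~\ref{formal}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hur}]
Apply Theorem~\ref{main}(a) and the case $m=1$ of Proposition~\ref{hurm} at each
prime. The cokernel in degree $1$ is zero, in agreement with $M(0)=1$.
\end{proof}

\section{Applications}

The bound on $k$-invariants in \cite[Cor.~6.2]{Mat} can now be made exact.

\begin{corollary}
For $n\ge1$, the largest $p$-exponent of the order of the $k$-invariant
$\tau_{\le n-1}X\to\Sigma^{n+1}H\pi_nX$ of a connective spectrum $X$ is $e_p(n)$.
\end{corollary}
\begin{proof}
The $k$-invariant is killed by $p^{N(1,n)}$ \cite[Thm.~6.1]{Mat}. If it is killed by
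$p^N$, then some map $X\to\Sigma^nH\pi_nX$ induces $p^N$ on $\pi_n$. In that case $p^N$
kills the Hurewicz kernel in degree $n$. Now apply Theorem~\ref{hur}.
\end{proof}

Finally, \cite[Ex.~6.5]{Mat} bounds the exponent of $\tau_{\le n}\Sigma^\infty BG$ and
leaves open whether that bound has the right growth rate. The regular representation,
used as in Proposition~\ref{lower2}, shows that it does.

\begin{proposition}
If $G$ is a finite group of order divisible by $p$, then
$\exp_p(\tau_{\le n}\Sigma^\infty BG)=n/q+O(1)$, with a constant depending on $G$.
\end{proposition}
\begin{proof}
The upper bound is \cite[Ex.~6.5]{Mat}. The reduced regular representation gives a map
$\Sigma^\infty BG\to\tau_{\le n}K$, which factors through $\tau_{\le n}\Sigma^\infty BG$.
Choose a subgroup $\Z/p$ and restrict to the $2j$-skeleton of $B\Z/p$, where
$j=\floor{n/2}$. The reduced $K$-group of this skeleton is
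$\mathfrak m/\mathfrak m^{j+1}$, where $\mathfrak m=(\zeta_p-1)\subset\Z[\zeta_p]$. Our
class restricts to $-|G|$. Since $(p)=\mathfrak m^{p-1}$, its order is at least
$p^{(j+1)/(p-1)-\nu(|G|)}$.
\end{proof}

\end{document}
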